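# Projective covers and tensor products for vertex operator algebras from two dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that, under three finiteness conditions, the grading-restricted generalized modules of a vertex operator algebra form a finite abelian category to which the Huang–Lepowsky–Zhang construction of a braided tensor structure applies. We give a short proof based on two elementary dimension bounds. It uses no induced modules, no Poincaré–Birkhoff–Witt-type spanning theorem and no finiteness theorem for fusion rules or fusion products. It also shows that the first of the three conditions is unnecessary.

## 1. Introduction

Let $V=\bigoplus_{n\in\mathbb Z}V_{(n)}$ be a vertex operator algebra, so $\dim V_{(n)}<\infty$ and $V_{(n)}=0$ for $n\ll0$. Put $V_+=\bigoplus_{n>0}V_{(n)}$, and $V_{(k)}=0$ for $k\notin\mathbb Z$.

A *generalized module* is a weak module $W=\bigoplus_{h\in\mathbb C}W_{[h]}$ that is the sum of its generalized $L(0)$-eigenspaces. It is:

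- *lower bounded* if $W_{[h]}=0$ for $\operatorname{Re}h\ll0$;
- *grading restricted* if it is lower bounded and each $W_{[h]}$ is finite dimensional;
- *ordinary* if it is grading restricted and $L(0)$ is semisimple;
- *quasi-finite dimensional* if $\bigoplus_{\operatorname{Re}h\le t}W_{[h]}$ is finite dimensional for every real $t$;
- *$C_1$-cofinite* if $C_1(W)=\operatorname{span}\{v_{-1}w: v\in V_+,\ w\in W\}$ has finite codimension.

Let $\mathcal C$ be the abelian category of grading-restricted generalized modules. Let $S$ be the set of lowest weights of irreducible ordinary modules. Huang's conditions are the following.

**(H1)** The span $C_1^a(V)$ of $L(-1)V$ and all $u_{-1}v$ with $u,v\in V_+$ has finite codimension in $V$.

**(H2)** For some positive integer $N$, we have $|\operatorname{Re}(h-k)|\le N$ for all $h,k\in S$, and the higher Zhu algebra $A_N(V)$ is finite dimensional.

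**(H3)** Every irreducible ordinary module has real weights and is $C_1$-cofinite.

**Theorem.** *Assume (H2).*

**(a)** *A generalized module is grading restricted if and only if it is quasi-finite dimensional, if and only if it has a finite composition series with ordinary factors. Every object of $\mathcal C$ has a projective cover, and $\mathcal C$ is a finite abelian category.*

*Assume also (H3).*

**(b)** *For every $z\in\mathbb C^\times$, the category $\mathcal C$ is closed under the $P(z)$-tensor product and under the dual operation $T_z$ recalled in Section 4.*

**(c)** *With the tensor product $\boxtimes_{P(1)}$, the unit $V$, and the associativity, braiding and unit isomorphisms of [HLZ], $\mathcal C$ is a braided tensor category.*

### Previous work

With (H1) as an additional hypothesis, this is the main result of Huang [H09].

For (a), Huang applies the Dong–Li–Mason induction functor [DLM] to projective $A_N(V)$-modules. He controls the size of the induced modules by the Karel–Li spanning theorem [KL], which is where (H1) enters. Induced modules also supply the projectives in recent work such as [St]. For $C_2$-cofinite $V$, Matsuo, Nagatomo and Tsuchiya [MNT] take another route, proving a finiteness theorem for the completed current algebra of $V$.

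For (b), Huang combines projective covers with the finiteness of fusion rules from [H05]. Miyamoto [Mi13] later used differential equations to show that $C_1$-cofinite modules are closed under fusion, following Nahm [Na]. Their category was shown to be braided when it is closed under contragredients [CJORY, CY, Mc], and then in general [H25]. The paper [H25] also proves Nahm's inequality without differential equations. These more general results imply (b) and (c) once finite length is known, but they do not give (a).

### What is new

The main new step is Lemma 2, which bounds the lengths of certain cyclic modules uniformly. The algebra $A_N(V)$ bounds the weight space containing the generator. The operator $L(-1)$ carries this bound to higher weights, and duality carries it to lower weights. A cyclic module of maximal size is then projective. This replaces both the induction functor and the spanning theorem. To my knowledge, (a) without (H1) is also new as a statement.

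The second bound, Lemma 4, is Nahm's reduction applied directly to functionals on $W_1\otimes W_2$. The idea is Nahm's. In this form one short induction gives both (b) and the remaining nontrivial hypothesis for (c), without projective covers or fusion rules.

None of the finiteness theorems just surveyed is used in the proof. As in [H09], part (c) asserts that the general construction of [HLZ] applies to $\mathcal C$. We quote that construction in Section 5 and verify its hypotheses, but we do not reprove it.

## 2. Standard facts

Write $\langle w\rangle$ for the submodule generated by $w$. For homogeneous $v\in V$, let
$$o_m(v)=v_{\operatorname{wt}v-1-m}$$
be the mode that raises weights by $m$, and extend $o_m$ linearly to $V$. Submodules and quotients of generalized modules are graded, so each functor $W\mapsto W_{[h]}$ is exact. The operator $L(0)_{\rm nil}$, defined as $L(0)-h$ on $W_{[h]}$, is a module endomorphism.

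**(F1) Cyclic modules** [LL, Proposition 4.5.6]. The vectors $v_nw$, for $v\in V$ and $n\in\mathbb Z$, span $\langle w\rangle$. Thus $\langle w\rangle_{[h+m]}=o_m(V)w$ for $w\in W_{[h]}$.

**(F2) Zhu algebras** [DLM]. If $W_{[h-j]}=0$ for all integers $j>N$, then $o_0$ makes $W_{[h]}$ an $A_N(V)$-module. The class of the conformal vector $\omega$ acts as $L(0)$.

**(F3) Contragredients** [FHL, §5.2; HLZ, I]. Define the opposite modes $v_n^o$ by
$$Y^o(v,x)=Y\big(e^{xL(1)}(-x^{-2})^{L(0)}v,\ x^{-1}\big)=\sum_n v_n^o\,x^{-n-1}.$$
Each $v_n^o$ is a finite linear combination of modes, and it lowers weights by $\operatorname{wt}v-n-1$.

If $W$ is lower bounded, then $W'=\bigoplus_h(W_{[h]})^*$ is a weak module in which $v_n^o\phi=\phi\circ v_n$. If $W$ is also grading restricted or finitely generated, then $L(0)_{\rm nil}$ is nilpotent on each $W_{[h]}$. In that case $W'$ is a generalized module with the same weights as $W$.

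**(F4) Vacuum-like vectors** [Li]. If $L(-1)w=0$, then $L(0)w=0$ and $\dim\langle w\rangle_{[k]}\le\dim V_{(k)}$ for every $k$.

Indeed, $L(-1)v_nw=-nv_{n-1}w$, so descending induction gives $v_nw=0$ for all $n\ge0$. In particular $L(0)w=0$. Since $v_{-1-j}=(L(-1)^jv)_{-1}/j!$, fact (F1) shows that $v\mapsto v_{-1}w$ is a weight-preserving surjection $V\to\langle w\rangle$.

## 3. Projective covers

Assume (H2) from now on. Consider the exact functor
$$F(W)=\bigoplus_{h\in S}W_{[h]}.$$

**Lemma 1.** *The set $S$ is finite, and $F(W)\ne0$ for every nonzero $W\in\mathcal C$. Every $W\in\mathcal C$ has finite length, with ordinary composition factors, and its weights lie in $S+\mathbb N$.*

*Proof.* By (F2), each $h\in S$ is a root of the minimal polynomial of the class of $\omega$ in $A_N(V)$. Hence $S$ is finite.

A simple object of $\mathcal C$ is ordinary, because $\ker L(0)_{\rm nil}$ is a nonzero submodule. Its weights lie in one coset of $\mathbb Z$, and the lowest of them belongs to $S$. Every nonzero $W\in\mathcal C$ has a simple subquotient, namely a nonzero cyclic submodule modulo a maximal proper submodule. Thus $F(W)\ne0$.

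By exactness, $F$ takes strict chains of submodules to strict chains of subspaces. So $W$ has length at most $\dim F(W)<\infty$. Its weights are those of its composition factors. ∎

Put
$$B=\dim A_N(V)+\max_{k\in S}\dim V_{(k)}.$$

**Lemma 2.** *Let $W$ be a generalized module with weights in $S+\mathbb N$. For all $h,k\in S$ and $w\in W_{[h]}$,*
$$\dim\langle w\rangle_{[k]}\le B.$$

*Proof.* We may assume that $W=\langle w\rangle$ and that $m=k-h$ is an integer.

*Case $m=0$.* By (H2), every weight of $W$ has real part at least $\operatorname{Re}h-N$. So (F1) and (F2) give $\langle w\rangle_{[h]}=A_N(V)w$, which has dimension at most $\dim A_N(V)$.

*Case $m>0$.* Put $M_j=\langle L(-1)^jw\rangle$, so that
$$W=M_0\supseteq M_1\supseteq\dots\supseteq M_m.$$
The generator of $M_m$ has weight $k$, so $\dim (M_m)_{[k]}\le\dim A_N(V)$ by the first case.

Each quotient $M_j/M_{j+1}$ is generated by a vector of weight $h+j$ killed by $L(-1)$. By (F4), it is zero unless $h+j=0$, and then it contributes at most $\dim V_{(k)}$ in weight $k$. Hence $\dim W_{[k]}\le B$.

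*Case $m<0$.* By (F1), it suffices to show that $r\le B$ whenever $o_m(v^1)w,\dots,o_m(v^r)w$ are linearly independent. Choose $\phi_1,\dots,\phi_r\in(W_{[k]})^*$ with
$$\phi_j\big(o_m(v^i)w\big)=\delta_{ij}.$$
Then $\phi=(\phi_1,\dots,\phi_r)$ is a vector of weight $k$ in $(W')^{\oplus r}$. By (F3), the vectors
$$\psi_i=\big(\phi_1\circ o_m(v^i),\ \dots,\ \phi_r\circ o_m(v^i)\big),\qquad 1\le i\le r,$$
lie in $\langle\phi\rangle_{[h]}$. They are linearly independent, since evaluating them at $w$ gives the standard basis of $\mathbb C^r$. As $h-k>0$, the second case gives $r\le\dim\langle\phi\rangle_{[h]}\le B$. ∎

The usual maximality argument for representing an exact functor now applies.

**Proposition 3.** *For each $h\in S$ there are $P_h\in\mathcal C$ and $p\in(P_h)_{[h]}$ such that*
$$\operatorname{Hom}_V(P_h,W)\longrightarrow W_{[h]},\qquad f\longmapsto f(p),$$
*is bijective for every $W\in\mathcal C$. In particular, $P_h$ is projective.*

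*Proof.* Consider all objects of $\mathcal C$ generated by one vector of weight $h$. By Lemmas 1 and 2, their images under $F$ have dimension at most $|S|B$. Choose such an object $P_h=\langle p\rangle$ with $\dim F(P_h)$ maximal.

Evaluation at $p$ is injective because $p$ generates $P_h$. For surjectivity, let $w\in W_{[h]}$ and put
$$G=\langle(p,w)\rangle\subseteq P_h\oplus W.$$
The projection $G\to P_h$ is surjective. By maximality and exactness, $F$ vanishes on its kernel, so the kernel is zero by Lemma 1. Thus $G$ is the graph of a homomorphism $P_h\to W$ sending $p$ to $w$.

Finally, $P_h$ is projective because $W\mapsto W_{[h]}$ is exact. ∎

**Proof of (a).** By Lemma 1, a grading-restricted module has a finite composition series with ordinary factors. A module with such a series is quasi-finite dimensional, because each factor is. A quasi-finite-dimensional module is clearly grading restricted.

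Every $W\in\mathcal C$ is generated by the finite-dimensional space $F(W)$, since $F$ vanishes on the quotient by the submodule it generates. Therefore $\operatorname{Hom}_V(W,M)$ embeds in $\operatorname{Hom}_{\mathbb C}(F(W),F(M))$ and is finite dimensional for $M\in\mathcal C$.

By Proposition 3, every $W\in\mathcal C$ is a quotient of a finite direct sum of the $P_h$. Every simple object is a quotient of some $P_h$, so there are finitely many simple objects up to isomorphism.

To obtain a projective cover, choose a surjection $\pi:Q\to W$ with $Q$ projective of minimal length. Let $q:Q_1\to W$ be any surjection from a projective object. There are maps $f:Q_1\to Q$ and $g:Q\to Q_1$ with $\pi f=q$ and $qg=\pi$. Then $\pi(fg)^n=\pi$ for all $n$.

By Fitting's lemma, the image of $(fg)^n$ is a direct summand of $Q$ for large $n$. It is projective and maps onto $W$, so it equals $Q$ by minimality. Hence $f$ is surjective, and $(Q,\pi)$ is a projective cover. ∎

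## 4. Tensor products

We recall the definitions from [HLZ, IV, §5]. Fix $W_1,W_2\in\mathcal C$ and $z\in\mathbb C^\times$. For $\lambda\in(W_1\otimes W_2)^*$, consider the identity
$$
\begin{aligned}
x_0^{-1}\delta\Big(\frac{x-z}{x_0}\Big)\big(Y^o(v,x)\lambda\big)(w_1\otimes w_2)
&=z^{-1}\delta\Big(\frac{x-x_0}{z}\Big)\lambda\big(Y(v,x_0)w_1\otimes w_2\big)\\
&\quad+x_0^{-1}\delta\Big(\frac{z-x}{-x_0}\Big)\lambda\big(w_1\otimes Y(v,x)w_2\big).
\end{aligned}\tag{1}
$$
Its residue in $x_0$ defines $Y^o$, and hence $Y$, on $(W_1\otimes W_2)^*$. The functional $\lambda$ is *compatible* if, for all $v,w_1,w_2$, we have $v_n\lambda=0$ for $n\gg0$ and (1) holds. The compatible functionals form a weak module $\operatorname{Comp}_z(W_1,W_2)$.

Identity (1) is the transpose of the Jacobi identity defining $P(z)$-intertwining maps. Thus, for $W\in\mathcal C$, a $P(z)$-intertwining map of type $\binom{W}{W_1\,W_2}$ is the same as a module map
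$$W'\longrightarrow\operatorname{Comp}_z(W_1,W_2).$$
Let $T_z(W_1,W_2)$ be the sum of the images of all these maps, as $W$ ranges over $\mathcal C$. This is the operation denoted by a box with one diagonal in [H09, HLZ]. If $T_z(W_1,W_2)\in\mathcal C$, then its contragredient has the universal property of $W_1\boxtimes_{P(z)}W_2$ [HLZ, IV, Proposition 5.37].

**Lemma 4.** *If $W_1,W_2\in\mathcal C$ are $C_1$-cofinite, then every lower-bounded generalized submodule $M$ of $\operatorname{Comp}_z(W_1,W_2)$ is grading restricted.*

*Proof.* Multiply (1) by $x_0^{-1}$, respectively $x^{-1}$, and take both residues. This gives
$$\lambda(v_{-1}w_1\otimes w_2)=\sum_{i\ge0}z^{i}\,(v^o_{-1-i}\lambda)(w_1\otimes w_2)+\sum_{i\ge0}z^{-1-i}\,\lambda(w_1\otimes v_iw_2),\tag{2}$$
$$\lambda(w_1\otimes v_{-1}w_2)=(v^o_{-1}\lambda)(w_1\otimes w_2)+\sum_{i\ge0}(-z)^{-1-i}\,\lambda(v_iw_1\otimes w_2).\tag{3}$$

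Since $M$ is lower bounded, it suffices to prove $\dim M_{[h]}<\infty$ assuming that $\dim M_{[h-j]}<\infty$ for all integers $j\ge1$. Put
$$K=\{\lambda\in M_{[h]} : v^o_{-1-i}\lambda=0\text{ for all }v\in V_+,\ i\ge0\}.$$
For $v\in V_{(n)}$ with $n\ge1$, the operator $v^o_{-1-i}$ maps $M_{[h]}$ into $M_{[h-n-i]}$. This space is finite dimensional, and it is zero for all but finitely many pairs $(n,i)$. Each $V_{(n)}$ is finite dimensional, so $K$ has finite codimension in $M_{[h]}$.

Choose finite-dimensional graded subspaces $X_s$ with $W_s=X_s\oplus C_1(W_s)$, for $s=1,2$. Suppose $\lambda\in K$ vanishes on $X_1\otimes X_2$. Modulo $X_1\otimes X_2$, the space $W_1\otimes W_2$ is spanned in each total weight by homogeneous tensors $v_{-1}w_1\otimes w_2$ and $w_1\otimes v_{-1}w_2$ with $v\in V_+$.

Because $\lambda\in K$, identities (2) and (3) express the value of $\lambda$ on such a tensor through its values on tensors whose total weight is smaller by a positive integer. Real parts of total weights are bounded below, so $\lambda=0$ by induction.

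Thus $K$ embeds in $(X_1\otimes X_2)^*$, and $M_{[h]}$ is finite dimensional. ∎

**Proof of (b).** The functor $W\mapsto W/C_1(W)$ is right exact, being the cokernel of the natural map $V_+\otimes W\to W$. By Lemma 1 and (H3), every object of $\mathcal C$ is therefore $C_1$-cofinite.

The module $T_z(W_1,W_2)$ is a sum of objects of $\mathcal C$. By Lemma 1 its weights lie in $S+\mathbb N$, so it is lower bounded. By Lemma 4 it belongs to $\mathcal C$. Hence so does its contragredient $W_1\boxtimes_{P(z)}W_2$. ∎

## 5. The braided tensor structure

The category $\mathcal C$ is abelian, contains $V$, and is closed under contragredients. For this category, the general construction reads as follows.

**The Huang–Lepowsky–Zhang criterion.** *The conclusion of (c) holds provided that:*

1. *every object of $\mathcal C$ has real weights, and $L(0)_{\rm nil}$ is nilpotent on it;*
2. *every object of $\mathcal C$ is $C_1$-cofinite and quasi-finite dimensional;*
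3. *$\mathcal C$ is closed under $P(z)$-tensor products;*
4. *every finitely generated lower-bounded generalized module belongs to $\mathcal C$.*

*It suffices to check condition 4 for submodules of $\operatorname{Comp}_z(W_1,W_2)$, with $W_1,W_2\in\mathcal C$ and $z\in\mathbb C^\times$.*

The criterion is [HLZ, VII, Theorems 11.4 and 11.8; VIII, Theorem 12.15], with the standing hypotheses of [HLZ, VI, Assumption 10.1]. The last sentence is [H17, Theorem 3.1], which observes that the proof in [HLZ] applies condition 4 only to such submodules.

**Proof of (c).** Weights are real by Lemma 1 and (H3). The operator $L(0)_{\rm nil}$ preserves a composition series and vanishes on its factors, so it is nilpotent. This gives condition 1. Conditions 2 and 3 were established in the proofs of (a) and (b). Lemma 4 gives condition 4 for submodules of $\operatorname{Comp}_z(W_1,W_2)$. ∎

This completes the proof of the Theorem.

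**Corollary.** *Conclusions (a)–(c) hold if $V$ is $C_2$-cofinite, $V_{(0)}=\mathbb C\mathbf 1$, and $V_{(n)}=0$ for $n<0$.*

*Proof.* As in [H09], the hypotheses follow from earlier results on such $V$. Every $A_n(V)$ is finite dimensional [Bu, Mi04], so $S$ is finite and (H2) holds. Irreducible modules have rational weights [Mi04, Corollary 5.10] and are $C_2$-cofinite [ABD, §5]. Since $v_{-2}=(L(-1)v)_{-1}$, they are $C_1$-cofinite. So (H3) holds. ∎

## 6. Complement: finitely generated modules

Under (H1) and (H2), Huang also obtains condition 4 in its unrestricted form. This follows quickly from Lemma 2. In particular, under his original hypotheses our proof does not need the observation from [H17].

**Proposition 5.** *Assume (H1) and (H2). Every finitely generated lower-bounded generalized module belongs to $\mathcal C$.*

*Proof.* Choose $d$ with $V_{(n)}\subseteq C_1^a(V)$ for all $n>d$. The space $U=\bigoplus_{n\le d}V_{(n)}$ is finite dimensional.

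*Step 1.* For every generalized module $M$, every homogeneous $v\in V$ and every $m>0$, we claim that
$$o_m(v)M\subseteq\sum_{j>0}o_j(U)M.\tag{4}$$
Use induction on $\operatorname{wt}v$, the case $\operatorname{wt}v\le d$ being clear. By linearity we may take $v=L(-1)u$, or $v=u_{-1}u'$ with $u,u'\in V_+$ homogeneous.

In the first case, $o_m(v)$ is a multiple of $o_m(u)$. In the second, for $w\in M$, the vector $o_m(v)w$ is a finite sum of terms $o_i(u)o_j(u')w$ and $o_j(u')o_i(u)w$ with $i+j=m$. One of $i,j$ is positive, and we move that factor to the left. The resulting commutators are combinations of $o_m(u_nu')$ with $n\ge0$. All of $u$, $u'$ and $u_nu'$ have smaller weight than $v$, which proves (4).

*Step 2.* Let $W$ be a lower-bounded generalized module. Let $h$ be its lowest weight in some coset of $\mathbb Z$, take $0\ne w\in W_{[h]}$, and put $M=\langle w\rangle$. By (F1) and (F2), $M_{[h]}$ is finite dimensional. For $m>0$, (F1) and (4) give
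$$M_{[h+m]}=o_m(V)w\subseteq\sum_{j=1}^m o_j(U)M_{[h+m-j]}.$$
Hence $M\in\mathcal C$ by induction on $m$.

So every nonzero lower-bounded generalized module contains a nonzero object of $\mathcal C$. By Lemma 1, $F$ does not vanish on it. Applying the argument to each coset also shows that its weights lie in $S+\mathbb N$.

*Step 3.* Let $W$ be lower bounded, $h\in S$ and $w\in W_{[h]}$. By Step 2, Lemma 2 applies and gives $\dim F(\langle w\rangle)<\infty$. Since $F$ vanishes on no nonzero subquotient, $\langle w\rangle$ has finite length. Its composition factors lie in $\mathcal C$ by Step 2, so $\langle w\rangle\in\mathcal C$.

These submodules sum to $W$, because $F$ vanishes on the quotient by their sum. If $W$ is finitely generated, finitely many of them suffice, and $W\in\mathcal C$. ∎
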